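\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diam}{diam}

\title[A short construction of ancient $\alpha$-CSFs]{A short construction of ancient finite entropy flows by powers of curvature in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Choi and Sun on flows of convex plane curves by powers of curvature. The Morse index and the kernel at a non-round shrinker follow from one differential identity and a dimension count, without the period function. The ancient flows, together with their layer structure, are given by one convergent series, without parabolic estimates.
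\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha>0$. Smooth closed strictly convex curves $\Gamma_t\subset\R^2$ form an $\alpha$-curve shortening flow ($\alpha$-CSF) if they move inward with normal speed $\kappa^\alpha$, where $\kappa$ is the curvature. For the support function $u(\theta,t)$ this means
\begin{equation}\label{eq:flow}
u_t=-(u_{\theta\theta}+u)^{-\alpha}.
\end{equation}

The flow is \textbf{ancient} if it is defined for all sufficiently negative $t$. For some powers such flows are very rigid. Daskalopoulos--Hamilton--\v{S}e\v{s}um \cite{DHS} proved that shrinking circles and Angenent ovals are the only ones for $\alpha=1$, and Chen \cite{Chen} proved that shrinking ellipses are the only ones for $\alpha=\frac13$. For $\alpha<\frac13$, on the other hand, Choi and Sun \cite{CS} found families of non-homothetic ancient flows, and they went on to classify the ancient flows in this range \cite{CS2}. Our purpose is to simplify the proofs of the two main theorems of \cite{CS}.

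These flows are distinguished by the entropy of Andrews--Guan--Ni \cite{AGN}. For a convex body $\Omega$ it is
\[
\mathcal{E}_\alpha(\Omega)=\sup_{z\in\Omega}\log M(u_z)-\frac12\log\frac{|\Omega|}{\pi},
\]
where $u_z$ is the support function based at $z$, and $M$ is the power mean over $\Sp$ with exponent $1-1/\alpha$ (the geometric mean if $\alpha=1$). An ancient flow has \textbf{finite entropy} if $\mathcal{E}_\alpha$ of the enclosed region stays bounded above as $t\to-\infty$.

The rescaled support function $\bar u(\theta,\tau)=(1+\alpha)^{-\frac1{1+\alpha}}e^\tau u(\theta,-e^{-(1+\alpha)\tau})$ obeys
\begin{equation}\label{eq:rescaled}
\bar u_\tau=-(\bar u_{\theta\theta}+\bar u)^{-\alpha}+\bar u .
\end{equation}
A \textbf{shrinker} $\Gamma$ is a stationary solution. Its support function $h>0$ therefore solves
\begin{equation}\label{eq:shrinker}
h_{\theta\theta}+h=h^{-1/\alpha}\qquad\text{on }\Sp .
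\end{equation}
We quote the list of shrinkers only to identify the curves in the statements below. No proof depends on it.

\begin{theorem}[Andrews \cite{A03}]\label{thm:andrews}
Let $\alpha\neq\frac13$. Up to rotation, the shrinkers are the unit circle $\Gamma^c_\alpha$ and, for each integer $k$ with $3\le k<\sqrt{1+1/\alpha}$, one curve $\Gamma^k_\alpha$ whose support function has least period $2\pi/k$.
\end{theorem}

Linearizing \eqref{eq:rescaled} at $h$ gives the operator
\[
\cL\varphi=\alpha h^{1+1/\alpha}(\varphi_{\theta\theta}+\varphi)+\varphi ,
\]
which is self-adjoint for $(\varphi,\psi)_h=\int_{\Sp}\varphi\psi\,h^{-1-1/\alpha}d\theta$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\cL$, and fix orthonormal eigenfunctions $\varphi_j$ with $\cL\varphi_j=-\lambda_j\varphi_j$. The \textbf{Morse index} $I$ is the number of negative $\lambda_j$. The first result is \cite[Theorem 1.2]{CS}.

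\begin{theorem}\label{thm:index}
\leavevmode
\begin{enumerate}
\item Let $\alpha<\frac13$, and let $h$ be a non-constant solution of \eqref{eq:shrinker} with least period $2\pi/k$, so that $\Gamma=\Gamma_\alpha^k$. Then $I=2k-1$ and $\ker\cL=\spn\{h_\theta\}$.
\item For $\Gamma=\Gamma^c_\alpha$ we have $I=2\lceil\sqrt{1+1/\alpha}\,\rceil-1$. The kernel is $\spn\{\cos k\theta,\sin k\theta\}$ if $\alpha=1/(k^2-1)$ for an integer $k\geq2$, and it is trivial otherwise.
\end{enumerate}
\end{theorem}

The second result contains \cite[Theorem 1.3]{CS}. We write $D=\Sp\times(-\infty,0]$, and $C^l(D)$ denotes the functions whose derivatives up to order $l$ are continuous and bounded.

\begin{theorem}\label{thm:ancient}
Let $\Gamma$ be a shrinker with support function $h$ and Morse index $I$. There are $\varepsilon_0>0$ and an injective map $\cS$ on the ball $B_{\varepsilon_0}(0)\subset\R^I$, continuous into $C^l(D)$ for every $l$, with $\cS(0)=0$ and the following properties.
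\begin{enumerate}
\item For each $a$, the function $\bar u=h+\cS(a)$ solves \eqref{eq:rescaled} on $D$, and $\bar u_{\theta\theta}+\bar u>0$.
\item If $1\le i\le I$ and $a_j=b_j$ for all $j>i$, then as $\tau\to-\infty$
\begin{equation}\label{eq:layer}
\cS(a)-\cS(b)=e^{-\lambda_i\tau}\sum_{j\le i,\ \lambda_j=\lambda_i}(a_j-b_j)\varphi_j+o(e^{-\lambda_i\tau}).
\end{equation}
The bound on the remainder is uniform in $\theta$ and holds for each of its derivatives.
\item The ancient $\alpha$-CSF defined by $\bar u$ has finite entropy. It is not homothetic if $a_j\ne0$ for some $j\ge4$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Proposition \ref{prop:low} below, $\lambda_3<\lambda_4$ and no eigenvalue is more than double. So the sum in \eqref{eq:layer} consists of the term $j=i$, together with the term $j=i-1$ when $\lambda_{i-1}=\lambda_i$. Setting $a_1=a_2=a_3=0$, renumbering, and restricting to $\tau\le-1$ gives the $(I-3)$-parameter family of \cite[Theorem 1.3]{CS}, with both of its asymptotic formulas and with any H\"older exponent $\beta\in(0,1)$. The construction in \cite[Theorem 3.2]{CS} also normalizes certain projections at $\tau=0$. That normalization is not part of their Theorem 1.3, and we do not impose it.
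\end{remark}

Choi and Sun obtain Theorem \ref{thm:index} by an induction on nodal counts together with a Neumann problem between consecutive critical points of $h$. They take two substantial facts from \cite{A03}: the simplicity of the zero eigenvalue, and the positivity of the derivative of the period function. (See Li--Wan \cite{LW} for the period function method in greater generality.) We keep their Neumann problem, but settle it by the identity \eqref{eq:identity}, of which we know no earlier occurrence. A dimension count in the manner of Dirichlet--Neumann bracketing \cite[Chapter VI]{CH} then gives the index and the kernel together. Neither fact from \cite{A03} is needed.

For Theorem \ref{thm:ancient}, Choi and Sun follow \cite{CHS,CM} and apply the contraction principle once for each layer, using Schauder estimates in weighted spaces. We instead expand the solution in exponentials with polynomial coefficients and prove convergence by majorants. This is Lyapunov's first method \cite{Lya} for ordinary differential equations. A modern relative is the parameterization method \cite{CFL}, which was applied to parabolic equations in \cite{RM}. The method becomes elementary here once \eqref{eq:rescaled} is solved for $\bar u_{\theta\theta}+\bar u$, because the nonlinear term then contains no $\theta$-derivative. The only linear estimate required is the maximum principle on $\Sp$, and the layer structure can be read off from the monomials of the series.

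Section \ref{sec:spectrum} proves Theorem \ref{thm:index}, and Section \ref{sec:construction} proves Theorem \ref{thm:ancient}.

\section{Spectrum of the linearized operator}\label{sec:spectrum}

From now on $q=1/\alpha$, and a prime denotes $\partial_\theta$. Put
\[
\Delta f=h^{q-1}(h^2f')',\qquad A=\alpha\Delta+1+\alpha .
\]
The operator $\Delta$ is the Hilbert--Brunn--Minkowski operator of $\Gamma$; see \cite{KM}. From $h''+h=h^{-q}$ we get
\begin{equation}\label{eq:conj}
(hf)''+hf=h^{-q}(\Delta f+f),\qquad \cL(hf)=h\,Af .
\end{equation}
Hence the quadratic form of $-\cL$ has two expressions. For $\varphi=hf\in H^1(\Sp)$,
\begin{equation}\label{eq:Q}
Q(\varphi)=\alpha\int_{\Sp}(\varphi'^2-\varphi^2)-(\varphi,\varphi)_h
=\alpha\int_{\Sp}\big(h^2f'^2-(q+1)h^{1-q}f^2\big).
\end{equation}

The bottom of the spectrum is known; compare \cite[Proposition 2.2 and Lemma 2.3]{CS}.

\begin{proposition}\label{prop:low}
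For every shrinker, $\lambda_1=-1-\alpha$ and $\lambda_2=\lambda_3=-1<\lambda_4$. The corresponding eigenspaces are $\spn\{h\}$ and $\spn\{\cos\theta,\sin\theta\}$. Every eigenvalue has multiplicity at most two.
\end{proposition}

\begin{proof}
The form $Q(\varphi)+(\varphi,\varphi)_h=\alpha\int(\varphi'^2-\varphi^2)$ has index one and kernel $\spn\{\cos\theta,\sin\theta\}$, by Fourier series. So exactly one eigenvalue lies below $-1$, and $\cL h=(1+\alpha)h$ identifies it. The last claim holds because the eigenvalue equation is a linear second order ODE.
\end{proof}

Now let $h$ be non-constant, with least period $2\pi/k$. By uniqueness for \eqref{eq:shrinker}, $h''\neq0$ at each critical point, and $h$ is even about that point. The least period is therefore twice the distance between consecutive critical points. Thus the critical points cut $\Sp$ into $2k$ closed arcs $J_1,\dots,J_{2k}$, and $h'\ne0$ in the interior of each.

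Our comparison function is a multiple of the derivative of the affine support function $h\kappa^{-1/3}=h^{1-q/3}$.

\begin{lemma}\label{lem:identity}
The function $w=h^{-q/3}h'$ satisfies
\begin{equation}\label{eq:identity}
-h^2(h^{q-1}w')'=\Big(q+1+\tfrac29\,q(q-3)\,h^{q-1}h'^2\Big)w .
\end{equation}
\end{lemma}

\begin{proof}
Substituting $h''=h^{-q}-h$ after each differentiation, we find
\begin{align*}
h^{q-1}w'&=-\tfrac q3h^{2q/3-2}h'^2+h^{-q/3-1}-h^{2q/3},\\
(h^{q-1}w')'&=-\tfrac29q(q-3)h^{2q/3-3}h'^3-\tfrac{2q}3h^{2q/3-2}h'(h^{-q}-h)\\
&\qquad-\big(\tfrac q3+1\big)h^{-q/3-2}h'-\tfrac{2q}3h^{2q/3-1}h' .
\end{align*}
The two multiples of $h^{2q/3-1}h'$ cancel, and the coefficients of $h^{-q/3-2}h'$ add up to $-(q+1)$.
\end{proof}

The next inequality is equivalent to \cite[Proposition 2.9]{CS}, which is derived there from the results of \cite{A03}.

\begin{lemma}\label{lem:poincare}
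Let $q>3$ and let $J$ be one of the arcs $J_j$. If $f\in H^1(J)$ is nonzero and $\int_Jh^{1-q}f=0$, then
\[
\int_Jh^2f'^2>(q+1)\int_Jh^{1-q}f^2 .
\]
\end{lemma}

\begin{proof}
The least value $\nu$ of $\int_Jh^2f'^2\big/\int_Jh^{1-q}f^2$ among such functions is the second Neumann eigenvalue of $-\Delta$ on $J$. It is attained by a smooth non-constant $f$ with $-\Delta f=\nu f$ in $J$ and $f'=0$ on $\partial J$. The function $y=h^2f'$ vanishes on $\partial J$, but not identically. Differentiating $h^{q-1}y'=-\nu f$ gives
\[
-h^2(h^{q-1}y')'=\nu y .
\]
Let $(s,t)\subset J$ be a component of $\{y\neq0\}$. After changing the signs of $y$ and $w$ if necessary, both are positive on $(s,t)$. Since $y(s)=y(t)=0$, the Wronskian $W=h^{q-1}(wy'-yw')$ satisfies $W(s)\ge0\ge W(t)$. By \eqref{eq:identity},
\[
W'=h^{-2}\Big(q+1-\nu+\tfrac29\,q(q-3)\,h^{q-1}h'^2\Big)wy .
\]
If $\nu\le q+1$, then $W'>0$ on $(s,t)$, which is impossible.
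\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
(1) Consider the nonzero $\varphi=hf\in H^1(\Sp)$ that satisfy the $2k$ linear conditions $\int_{J_j}h^{1-q}f=0$. Summing Lemma \ref{lem:poincare} over the arcs and using \eqref{eq:Q}, we get $Q(\varphi)>0$ for all of them. Consequently,
\begin{equation}\label{eq:dim}
\text{every subspace of $H^1(\Sp)$ on which $Q\le0$ has dimension at most $2k$.}
\end{equation}

Differentiating \eqref{eq:shrinker} gives $\cL h'=0$. Let $\zeta_j$ equal $h'$ on $J_j$ and $0$ elsewhere. As $h'$ vanishes on $\partial J_j$, we have $\zeta_j\in H^1(\Sp)$, and integration by parts on $J_j$ gives $Q(\zeta_j)=0$. The arcs do not overlap, so $Q$ vanishes on the $2k$-dimensional space $V=\spn\{\zeta_1,\dots,\zeta_{2k}\}$. By \eqref{eq:dim} and the min-max principle, exactly $2k$ eigenvalues are nonpositive.

For $\varphi\in\ker\cL$ and $\zeta\in V$ we have $Q(\varphi+\zeta)=Q(\zeta)=0$. So $Q$ vanishes on $V+\ker\cL$, and \eqref{eq:dim} forces $\ker\cL\subset V$. Every $\varphi\in\ker\cL$ thus shares a zero with $h'$. Both solve the same linear second order ODE, so $\varphi$ is a multiple of $h'$. Hence $\ker\cL=\spn\{h'\}$, and the other $2k-1$ nonpositive eigenvalues are negative.

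(2) Here $h=1$, and $-\cL e^{il\theta}=(\alpha(l^2-1)-1)e^{il\theta}$ for $l\in\mathbb{Z}$. This eigenvalue is negative exactly when $|l|<\sqrt{1+1/\alpha}$, and zero exactly when $|l|=\sqrt{1+1/\alpha}$.
\end{proof}

\begin{remark}
The finer statement \cite[Theorem 2.4]{CS}, which we do not need, also follows. The oscillation theorem for periodic Sturm--Liouville problems \cite[Chapter 8, Theorem 3.1]{CL} says that $\lambda_1<\lambda_2\le\lambda_3<\lambda_4\le\lambda_5<\cdots$, and that the eigenfunctions of $\lambda_{2l}$ and $\lambda_{2l+1}$ have exactly $2l$ zeros. For $\Gamma^k_\alpha$ we have shown $\lambda_{2k}=0<\lambda_{2k+1}$, so these two eigenvalues are simple. If $1\le l<k$ and $\lambda_{2l}$ is simple, then the zero set of $\varphi_{2l}$ is invariant under rotation by $2\pi/k$. Then $k$ divides $2l$, and so $2l=k$. Thus $\lambda_{2l}=\lambda_{2l+1}$ whenever $1\le l<k$ and $2l\ne k$.
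\end{remark}

\section{Construction of the ancient flows}\label{sec:construction}

Let $\Gamma$ be any shrinker. We solve \eqref{eq:rescaled} in the form $\bar u''+\bar u=(\bar u-\bar u_\tau)^{-q}$, where $\bar u-\bar u_\tau>0$. Write $\bar u=h(1+f)$ and $g=f-f_\tau$. By \eqref{eq:conj}, it suffices to find $f$ with $|g|<1$ and
\begin{equation}\label{eq:inverted}
1+f+\Delta f=(1+g)^{-q}.
\end{equation}
The condition $\bar u''+\bar u>0$ is then automatic. Since $f_\tau-Af=-g-\alpha(f+\Delta f)$, equation \eqref{eq:inverted} is the same as
\begin{equation}\label{eq:main}
f_\tau-Af=\alpha-g-\alpha(1+g)^{-q}=\sum_{r\ge2}c_rg^r,\qquad c_r=-\alpha\binom{-q}{r}.
\end{equation}
The series $\Phi(s)=\sum_{r\ge2}|c_r|s^r$ converges for $0\le s<1$.

Let $\mu=-\lambda_I>0$. Below, $m=(m_1,\dots,m_I)$ always denotes a nonzero multi-index, with $|m|=\sum m_j$ and $a^m=\prod a_j^{m_j}$. Put $z_m=-\sum m_j\lambda_j$, so that $\mu|m|\le z_m\le(1+\alpha)|m|$. We look for a solution
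\begin{equation}\label{eq:series}
f=\sum_m a^me^{z_m\tau}f_m(\theta,\tau),\qquad f_m\in\cP,
\end{equation}
where $\cP$ is the algebra of polynomials in $\tau$ with coefficients in $C^\infty(\Sp)$. The powers of $\tau$ will absorb the resonances $z_m=-\lambda_j$. We give $\cP$ the submultiplicative norm
\[
\Big\|\sum_np_n(\theta)\tau^n\Big\|=\sum_n(2/\mu)^n\max_{\Sp}|p_n| .
\]
If $\deg P\le|m|-1$, then
\begin{equation}\label{eq:dtau}
\|\partial_\tau P\|\le\tfrac\mu2|m|\,\|P\|\le\tfrac12z_m\|P\| .
\end{equation}
For such $P$ and $\tau\le0$ we also have $|P|\le e^{(|m|-1)\mu|\tau|/2}\|P\|$, because $\max\{1,\mu|\tau|/2\}\le e^{\mu|\tau|/2}$. If $m_j\ge1$, then $z_m\ge-\lambda_j+(|m|-1)\mu$, and therefore
\begin{equation}\label{eq:pointwise}
|e^{z_m\tau}P|\le e^{(-\lambda_j+(|m|-1)\mu/2)\tau}\|P\|\le\|P\|\qquad\text{on }D .
\end{equation}

\begin{lemma}\label{lem:linear}
Let $|m|\ge2$, and let $F\in\cP$ have degree at most $|m|-2$. Then $(\partial_\tau+z_m-A)P=F$ has a solution $P\in\cP$ of degree at most $|m|-1$. If $z_m\ge4(1+\alpha)$, then $z_m\|P\|\le4\|F\|$.
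\end{lemma}

\begin{proof}
The operator $B=z_m-A$ is elliptic and self-adjoint in $L^2(h^{1-q}d\theta)$. By the Fredholm alternative, $C^\infty(\Sp)=\ker B\oplus(\ker B)^\perp$, and $B$ is bijective on the second summand. Split $F=F^0+F^\perp$ accordingly. A solution is given by the finite sum
\[
P=\int_0^\tau F^0(\cdot,s)\,ds+\sum_{n\ge0}(-\partial_\tau)^nB^{-n-1}F^\perp .
\]
Let $z_m\ge4(1+\alpha)$ and $p\in C^\infty(\Sp)$. Where $|p|$ is largest we have $p\,\Delta p\le0$, so $\max|Bp|\ge(z_m-1-\alpha)\max|p|\ge\frac34z_m\max|p|$. Applying this to each coefficient of $P$ and using \eqref{eq:dtau}, we obtain
\[
\tfrac34z_m\|P\|\le\|BP\|=\|F-\partial_\tau P\|\le\|F\|+\tfrac12z_m\|P\| .\qedhere
\]
\end{proof}

Inserting \eqref{eq:series} into \eqref{eq:main} and comparing the coefficients of $a^m$ leads to
\begin{equation}\label{eq:recursion}
\begin{gathered}
(\partial_\tau+z_m-A)f_m=F_m,\qquad g_m=(1-z_m-\partial_\tau)f_m,\\
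F_m=\sum_{r\ge2}c_r\sum_{m^{(1)}+\dots+m^{(r)}=m}g_{m^{(1)}}\cdots g_{m^{(r)}} .
\end{gathered}
\end{equation}
We use these equations to define $f_m$, of degree at most $|m|-1$, by induction on $|m|$. If $m$ is the $j$th unit vector, then $F_m=0$ and we take $f_m=\varphi_j/h$. This is a solution by \eqref{eq:conj}. If $|m|\ge2$, then $F_m$ is a finite sum involving only multi-indices of smaller length, and each product has degree at most $|m|-r\le|m|-2$. So Lemma \ref{lem:linear} provides $f_m$.

\begin{proposition}\label{prop:converge}
There are $\rho>0$ and $\eta\in(0,1)$ such that
\[
\sum_m\|g_m\|\rho^{|m|}\le\eta,\qquad\sum_m\big(\|f_m\|+\|F_m\|\big)\rho^{|m|}<\infty .
\]
\end{proposition}

\begin{proof}
Only finitely many $m$ have $z_m<4(1+\alpha)$. For all the others, Lemma \ref{lem:linear} and \eqref{eq:dtau} give
\begin{equation}\label{eq:six}
\|f_m\|\le\|F_m\|,\qquad\|g_m\|\le\tfrac32z_m\|f_m\|\le6\|F_m\| .
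\end{equation}
Since $\Phi(s)=O(s^2)$, we can fix $\eta\in(0,1)$ with $6\Phi(\eta)\le\eta/2$. Then choose $\rho$ so small that the finitely many exceptional terms $\|g_m\|\rho^{|m|}$ add up to at most $\eta/2$. Let $G_n=\sum_{|m|\le n}\|g_m\|\rho^{|m|}$, with $G_0=0$. If $G_n\le\eta$, then \eqref{eq:recursion} and submultiplicativity give
\[
\sum_{|m|\le n+1}\|F_m\|\rho^{|m|}\le\Phi(G_n)\le\Phi(\eta),
\]
and hence $G_{n+1}\le\eta/2+6\Phi(\eta)\le\eta$. By induction both bounds hold for every $n$, and \eqref{eq:six} controls the sum of the $\|f_m\|\rho^{|m|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ancient}]
Let $\varepsilon_0=\rho/2$. For $|a|<\varepsilon_0$ define $f$ by \eqref{eq:series}, and set $\cS(a)=hf$. Clearly $\cS(0)=0$.

\emph{The equation.} For $p\in C^\infty(\Sp)$, the function $h^2p'$ has a zero and has derivative $h^{1-q}\Delta p$. So $\max|p'|+\max|p''|\le C\max|\Delta p|$. By \eqref{eq:recursion}, $\alpha\Delta f_m=(\partial_\tau+z_m-1-\alpha)f_m-F_m$. Moreover $\partial_\tau(e^{z_m\tau}P)=e^{z_m\tau}(z_m+\partial_\tau)P$. Combining these facts with \eqref{eq:dtau} and \eqref{eq:pointwise}, we get
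\[
\sup_D\big|\partial_\theta^l\partial_\tau^n(e^{z_m\tau}f_m)\big|\le C_n|m|^{n+1}\big(\|f_m\|+\|F_m\|\big)\qquad(l\le2,\ n\ge0).
\]
As $|a^m|\le2^{-|m|}\rho^{|m|}$, Proposition \ref{prop:converge} shows that \eqref{eq:series} and these derivatives of it converge uniformly on $D\times B_{\varepsilon_0}(0)$. In particular $g=f-f_\tau=\sum a^me^{z_m\tau}g_m$, and by \eqref{eq:pointwise} the absolute values of these terms add up to at most $\eta<1$. We may therefore expand and rearrange:
\[
\sum_{r\ge2}c_rg^r=\sum_ma^me^{z_m\tau}F_m=f_\tau-Af .
\]
This is \eqref{eq:main}, and it proves (1).

\emph{Regularity and continuity.} Let $X^l$ be the space of functions on $D$ whose derivatives of order at most $l$ in $\theta$, and of any order in $\tau$, are continuous and bounded. We give it the topology of uniform convergence of each of these derivatives. We have just seen that $a\mapsto f$ is continuous into $X^2$. Suppose it is continuous into $X^l$, with $l\ge2$. Then so is $a\mapsto g$. Since $|g|\le\eta$, equation \eqref{eq:inverted}, written as
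\[
f''=h^{-1-q}\big((1+g)^{-q}-1-f\big)-2h^{-1}h'f',
\]
shows that $a\mapsto f$ is continuous into $X^{l+1}$. Hence $\cS$ is continuous into every $C^l(D)$.

\emph{The layers.} Suppose $a_j=b_j$ for all $j>i$. Then $a^m=b^m$ unless $m_j\ge1$ for some $j\le i$, and for such $j$ we have $-\lambda_j\ge-\lambda_i$. Separating the terms with $|m|=1$ and applying \eqref{eq:pointwise} to the rest, we find
\[
\cS(a)-\cS(b)=\sum_{j\le i}(a_j-b_j)e^{-\lambda_j\tau}\varphi_j+E,\qquad|E|\le Ce^{(-\lambda_i+\mu/2)\tau}.
\]
This gives \eqref{eq:layer}, because the terms with $\lambda_j<\lambda_i$ are $o(e^{-\lambda_i\tau})$. All derivatives of $E$ are bounded on $D$. So the interpolation inequality $\|E\|_{C^l}\le C\|E\|_{C^0}^{1-l/n}\|E\|_{C^n}^{l/n}$ on $\Sp\times[\tau-1,\tau]$, with $n$ large, shows that each of them is $o(e^{-\lambda_i\tau})$ as well. This proves (2). If $a\ne b$, take the largest $i$ with $a_i\neq b_i$. The leading term in \eqref{eq:layer} is then nonzero, so $\cS$ is injective, even after restriction to any time interval $(-\infty,T]$.

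\emph{Entropy and non-homothety.} By (2) with $b=0$ and $i=I$, the rescaled curves converge to $\Gamma$ as $\tau\to-\infty$. Since $u_z\le\diam\Omega$ for $z\in\Omega$, we have $\mathcal{E}_\alpha(\Omega)\le\log\big(\diam\Omega\,\sqrt{\pi/|\Omega|}\big)$. This bound is scale invariant, so it stays bounded as $t\to-\infty$.

Finally, suppose that the time slices differ only by dilations and translations. Then the same is true of their rescaled limit $\Gamma$, so $\cS(a)(\cdot,\tau)$ lies in $\spn\{h,\cos\theta,\sin\theta\}$ for all $\tau$. If the last nonzero coordinate of $a$ had index $i\ge4$, then by \eqref{eq:layer} and Proposition \ref{prop:low}, $e^{\lambda_i\tau}\cS(a)(\cdot,\tau)$ would converge to a nonzero function orthogonal to this space. This contradiction proves (3).
\end{proof}

\end{document}
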